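\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\title{\bf Moments determine laws and independence\\ for Gaussian polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ and $G$ be random vectors whose components are polynomials of degree at most $q$ in $n$ independent Gaussian variables. For $q\geq 3$, their laws need not be moment-determinate. We prove that $F$ and $G$ nevertheless have the same law as soon as their moments agree up to an order depending only on $n$ and $q$. It follows that Gaussian polynomials are independent if and only if finitely many of their mixed moments factorize. Both criteria are H\"older stable, and both properties are decidable when the coefficients are rational. The proof starts from iterated integration by parts, a tool also used by Nourdin, Nualart and Peccati \cite{NNP} on a single Wiener chaos, and combines it with the preparation theorem of subanalytic geometry.
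\end{abstract}

\section{Introduction}

\subsection{Overview}

Let $X=(X_1,\dots,X_n)$ be a standard Gaussian vector, and let $\PP_{n,q}$ be the space of real polynomials in $X$ of degree at most $q$, that is, the sum of the Wiener chaoses of $X$ of orders $0,\dots,q$. The moments of an element of $\PP_{n,q}$ are explicit, while its law rarely is. However, these moments need not characterize the law among all probability measures: already $X_1^3$ is indeterminate \cite{Berg,Slud}. Nourdin, Nualart and Peccati discovered that this defect does not affect the independence of variables that each belong to a single chaos.

\begin{thm}[See \cite{NNP}]\label{t:nnp}
Let $Z_k=(Z_{1,k},\dots,Z_{m,k})$, $k\geq1$, where each $Z_{i,k}$ has unit variance and lies in a Wiener chaos, of order $q_i\geq 1$ not depending on $k$, of some isonormal Gaussian process. The components of $Z_k$ are asymptotically independent if and only if
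\begin{equation}\label{e:squares}
\Cov(Z_{i,k}^2,Z_{j,k}^2)\to0\quad\mbox{for all } i\neq j.
\end{equation}
If \eqref{e:squares} holds and each $Z_{i,k}$ converges in law, then $Z_k$ converges in law to a vector with independent components.
\end{thm}

Theorem \ref{t:nnp} builds on \cite{UZ,NR}, and it is specific to pure chaoses. For instance, $F=X_1$ and $G=X_1^2-3$ are dependent, although $\Cov(F,G)=\Cov(F^2,G^2)=0$. It also gives no way of recognizing a law from its moments. This paper is devoted to the following question, which is not considered in \cite{NNP}.

\medskip
\noindent{\bf Question A}. {\em Let $F$ and $G$ be arbitrary polynomials in finitely many Gaussian variables. If $E[F^k]=E[G^k]$ for all $k$, do $F$ and $G$ have the same law? If $\Cov(F^k,G^l)=0$ for all $k,l$, are they independent?}
\medskip

The answer is yes in degree at most two, where exponential moments exist. It is also yes for homogeneous polynomials of equal degree, because polar coordinates reduce the problem to bounded variables. The closest general result that we know of is due to Zinger and Linnik \cite{ZL} (see also \cite{Z,KLR}). They reduced the independence and the equidistribution of polynomial statistics, roughly speaking, to finitely many conditions on certain special functions of these statistics. To our knowledge, it has remained open whether ordinary powers can be used, even if all of them are allowed.

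The difficulty is that the tail of a non-homogeneous polynomial has contributions on several scales $\exp(-ct^a)$. In the difference of two laws, the leading contributions may cancel. One has to exclude that what remains resembles Stieltjes' function $e^{-t^{1/4}}\sin(t^{1/4})$, all of whose moments on $(0,\infty)$ vanish.

\smallskip

We shall answer both parts of Question A positively, in every degree and every finite dimension. As in \cite{NNP}, multiple divergences are applied to expressions containing an \emph{arbitrary test function} of the random variables, and the polynomial structure leaves only finitely many terms. On a pure chaos, these terms are controlled by contractions. For general polynomials no such control is available, and we extract from them a differential equation for the difference of the two laws. This equation gives the difference an exact scale of decay. Our main new step shows that, on every scale, the Laplace transform of the difference can be singular only on the positive real axis. Vanishing moments then remove the singularities on that axis as well, which contradicts the exact scale of decay.

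\smallskip

Several tools come from elsewhere. Differential equations for Gaussian polynomials follow from Bernstein's theory \cite{Be} and are studied as Stein operators in \cite{AGG}; our dimension count is of the kind used in \cite{Ze}. Reading exponential integrals through the singularities of a Borel--Laplace transform is classical \cite{Ph}, and the preparation theorem was applied to oscillatory integrals in \cite{CCMRS}. The passage from all moments to finitely many follows Belkin and Sinha \cite{BS}, who take determinacy as a hypothesis.

\subsection{Basic definitions and notation}

We refer to \cite{NP} for background on Wiener chaos. A polynomial $P$ on $\R^n$ is identified with the random variable $P(X)$, and $\|\cdot\|_2$ is the norm of $L^2(\Omega)$. For $F=(F_1,\dots,F_d)$ and a multi-index $\alpha$, we write $F^\alpha=\prod_jF_j^{\alpha_j}$ and $|\alpha|=\sum_j\alpha_j$. The quadratic Wasserstein distance between two laws is denoted by $d_W$.

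The components of a sequence $F_k=(F_{1,k},\dots,F_{d,k})$ are \emph{asymptotically independent} if, for all bounded Lipschitz functions $\psi_1,\dots,\psi_d$,
\[
E\Big[\prod_{j=1}^d\psi_j(F_{j,k})\Big]-\prod_{j=1}^dE[\psi_j(F_{j,k})]\longrightarrow0 .
\]

\subsection{Main results}\label{ss:main}

Our principal result is the first part of the next statement. The normalization in the second part can be removed by scaling.

\begin{thm}\label{t:main}
For all $n,q\geq1$ there exists an integer $K=K(n,q)\geq2$ such that the following holds for every $d\geq1$.
\begin{enumerate}
\item[\rm(i)] If $F,G\in\PP_{n,q}^d$ and $E[F^\alpha]=E[G^\alpha]$ for all $|\alpha|\leq K$, then $F$ and $G$ have the same law.
\item[\rm(ii)] There exist $c,\gamma>0$, depending only on $n,q,d$, such that, whenever the components of $F,G\in\PP_{n,q}^d$ have $L^2$ norm at most one,
\[
d_W(F,G)\leq c\,\Big(\sum_{|\alpha|\leq K}\big|E[F^\alpha]-E[G^\alpha]\big|\Big)^{\gamma}.
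\]
\end{enumerate}
\end{thm}

\noindent{\bf Remark on the constants.} We give no numerical bounds on $K$, $c$ or $\gamma$. The dependence of $K$ on $n$ cannot be avoided. Indeed, let $(a_i)$ and $(a_i')$ be the roots of $p$ and of $p-1/2$, where $p$ is the Chebyshev polynomial of degree $n$. By Newton's identities, $\sum a_iX_i^2$ and $\sum a'_iX_i^2$ share their first $n-1$ cumulants but not the $n$th, so that $K(n,2)\geq n$. Theorem \ref{t:main} makes no claim about polynomials in infinitely many variables.

\medskip

To state the independence criterion, fix $n,q\geq 1$ and $d\geq2$, and set
\[
\Delta(F)=\sum_{|\alpha|\leq K(dn,q)}\Big|E[F^\alpha]-\prod_{j=1}^dE[F_j^{\alpha_j}]\Big| .
\]

\begin{thm}\label{t:ind}
The components of $F\in\PP^d_{n,q}$ are independent if and only if $\Delta(F)=0$. Moreover, there exist $c,\gamma>0$, depending only on $n,q,d$, with the following property. If $\|F_j\|_2\leq1$ for all $j$, there is $F'\in\PP_{n,q}^d$ with independent components such that
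\begin{equation}\label{e:close}
\sum_{j=1}^d\|F_j-F_j'\|_2\leq c\,\Delta(F)^\gamma .
\end{equation}
In particular, for all $1$-Lipschitz functions $\psi_j:\R\to[-1,1]$,
\begin{equation}\label{e:test}
\Big|E\Big[\prod_{j=1}^d\psi_j(F_j)\Big]-\prod_{j=1}^dE[\psi_j(F_j)]\Big|\leq 2c\,\Delta(F)^\gamma .
\end{equation}
\end{thm}

For sequences, we obtain a method of moments with no determinacy assumption, together with a counterpart of Theorem \ref{t:nnp} for sums of chaoses.

\begin{thm}\label{t:seq}
Let $(F_k)$ be a sequence in $\PP_{n,q}^d$. If $E[F_k^\alpha]$ converges for every $|\alpha|\leq K(n,q)$, then $F_k$ converges in law to an element of $\PP_{n,q}^d$. If $d\geq 2$ and $\|F_{j,k}\|_2\leq1$ for all $j,k$, the following conditions are equivalent:
\begin{enumerate}
\item[\rm(1)] $\Delta(F_k)\to0$;
\item[\rm(2)] there are $F_k'\in\PP^d_{n,q}$ with independent components such that $F_k-F_k'\to0$ in $L^2$;
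\item[\rm(3)] the components of $F_k$ are asymptotically independent.
\end{enumerate}
\end{thm}

We record two further consequences. The first one applies to Gaussian spaces of any dimension.

\begin{prop}\label{p:inf}
Let $Z_k$ be as in Theorem \ref{t:nnp}. Assume \eqref{e:squares}, and assume that each $Z_{i,k}$ converges in law to a polynomial in finitely many Gaussian variables. Let $\Phi:\R^m\to\R^d$ be a polynomial map. Then there exist $n,q$ such that the components of $\Phi(Z_k)$ are asymptotically independent if and only if $\Delta(\Phi(Z_k))\to0$.
\end{prop}

\begin{prop}\label{p:dec}
There is an algorithm which, given two vectors of Gaussian polynomials with rational coefficients, decides whether they have the same law. There is also an algorithm deciding whether the components of such a vector are independent.
\end{prop}

Section \ref{s:prelim} states the published results that we use. All proofs are in Section \ref{s:proofs}.

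\section{Further notation and auxiliary results}\label{s:prelim}

Call a smooth function \emph{tempered} if it has polynomial growth together with all its derivatives. For $u$ tempered on $\R^n$, put $\delta_iu=x_iu-\partial_iu$. The operators $\delta_1,\dots,\delta_n$ commute, and $\delta^\alpha=\delta_1^{\alpha_1}\cdots\delta_n^{\alpha_n}$ is the coordinate form of the multiple divergence. Gaussian integration by parts gives, for tempered $f$ and $u$,
\begin{equation}\label{e:dual}
E[f\,\delta^\alpha u]=E[(\partial^\alpha f)\,u].
\end{equation}

We need the Hukuhara--Turrittin theorem (see \cite[Section 19]{Wa}).

\medskip
\noindent{\bf (A)} {\em A linear system $Y'=M(t)Y$ with rational coefficients has, for large real $t$, a fundamental matrix $H(t)\,t^Le^{Q(t)}$. Here $L$ is constant, $Q$ is diagonal with entries that are polynomials in $t^{1/p}$ for some integer $p\geq 1$, and $H$, $H^{-1}$ have at most polynomial growth.}
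\medskip

Below, \emph{subanalytic} means globally subanalytic, that is, definable in the structure $\R_{\rm an}$. Semialgebraic functions are subanalytic. A function is \emph{constructible} if it is a finite sum of finite products of subanalytic functions and of logarithms of positive subanalytic functions. We write $\Pi_r=\{\lambda\in\C:\re\lambda>r\}$. The first fact that we need is the Puiseux expansion \cite{vdD}.

\medskip
\noindent{\bf (B)} {\em If $h$ is subanalytic on $(1,\infty)$, then for large $\lambda$ either $h$ vanishes identically, or $h(\lambda)=\lambda^\rho H(\lambda^{-1/p})$, with $\rho\in\Q$, $p\geq1$ an integer, $H$ real analytic near $0$ and $H(0)\neq0$.}
\medskip

In the second case, $h$ and $\log|h|$ extend holomorphically to some $\Pi_r$, with polynomial growth. If $h$ is bounded on the real axis, its extension tends to a real limit as $|\lambda|\to\infty$. The next fact is the integration theorem of \cite{CLR}, in the form given in \cite{CM}.

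\medskip
\noindent{\bf (C)} {\em If $f(y,x)$ is subanalytic and $f(y,\cdot)$ is integrable on $\R^n$ for every $y$, then $y\mapsto\int f(y,x)\,dx$ is constructible.}
\medskip

Finally, we state the preparation theorem \cite{Pa,LR} (see also \cite{CM}) over a one-dimensional base.

\medskip
\noindent{\bf (D)} {\em Let $\mathcal F$ be a finite family of subanalytic functions on $(1,\infty)\times(0,R)$. For some $r$, the set $(r,\infty)\times(0,R)$ is partitioned into finitely many graphs of functions of $\lambda$ and finitely many cells
\[
\mathcal C=\{(\lambda,u):\ \lambda>r,\ u=\theta(\lambda)+\varepsilon v,\ v_-(\lambda)<v<v_+(\lambda)\},
\]
with $\varepsilon\in\{-1,1\}$ and $0\leq v_-<v_+$, in such a way that on each cell every $f\in\mathcal F$ has the form
\begin{equation}\label{e:prep}
f=h(\lambda)\,v^\rho\,U(\phi),\qquad \phi=\big(b_1(\lambda)v^{\rho_1},\dots,b_s(\lambda)v^{\rho_s}\big).
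\end{equation}
Here $\theta,v_\pm,h,b_i$ are subanalytic, the exponents are rational, $\phi$ is bounded on $\mathcal C$ and is the same for all $f$, and $U$ is real analytic and non-vanishing near the closure of $\phi(\mathcal C)$.}

\section{Proofs of the results stated in Section \ref{ss:main}}\label{s:proofs}

\subsection{Proof of Theorem \ref{t:main}}

Let $\mathcal M$ be the class of finite signed measures $\nu$ on $\R$ that can be written as
\begin{equation}\label{e:nu}
\int\varphi\,d\nu=\sum_{j=1}^JE[A_j\,\varphi(P_j)],
\end{equation}
for some real polynomials $A_j,P_j$ on $\R^n$. These measures have absolute moments of all orders. Theorem \ref{t:main} rests on the following uniqueness result.

\begin{prop}\label{p:main}
If $\nu\in\mathcal M$ and $\int t^k\,\nu(dt)=0$ for all integers $k\geq0$, then $\nu=0$.
\end{prop}

We prepare its proof with three lemmas. The first one is the integration by parts step.

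\begin{lem}\label{l:stein}
For every $\nu\in\mathcal M$ there are finitely many real numbers $c_{kl}$, not all zero, such that every tempered $\varphi:\R\to\R$ satisfies
\begin{equation}\label{e:stein}
\sum_{k,l}c_{kl}\int t^k\varphi^{(l)}(t)\,\nu(dt)=0 .
\end{equation}
\end{lem}

\begin{proof}
Let $q\geq1$ bound the degrees of the $A_j$ and $P_j$. For fixed $j$, encode an expression $\sum_lB_l(x)\varphi^{(l)}(P_j(x))$, with polynomial coefficients $B_l$, by the polynomial $\sum_lB_l(x)\xi^l$ in the $n+1$ variables $(x,\xi)$. By the chain rule, $\delta_i$ acts on these polynomials as the operator
\[
D_{j,i}=x_i-\partial_i-\xi\,\partial_iP_j ,
\]
which raises the total degree by at most $q$. For an integer $N\geq 1$, consider the $(N+1)^{n+2}$ vectors
\[
\Big(D_{j,1}^{\alpha_1}\cdots D_{j,n}^{\alpha_n}(A_jP_j^k\xi^l)\Big)_{1\leq j\leq J},\qquad 0\leq k,l,\alpha_1,\dots,\alpha_n\leq N .
\]
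Their entries have degree $O(N)$, so they lie in a space of dimension $O(N^{n+1})$. For large $N$ they are therefore linearly dependent. This gives numbers $c_{\alpha kl}$, not all zero, such that for every $j$ and every $\varphi$,
\[
\sum_{\alpha,k,l}c_{\alpha kl}\,\delta^\alpha\big(A_jP_j^k\varphi^{(l)}(P_j)\big)=0 .
\]
Among the multi-indices carrying a non-zero coefficient, choose $\beta$ with $|\beta|$ minimal. Multiply the last identity by $x^\beta$, take expectations and apply \eqref{e:dual}. If $|\alpha|\geq|\beta|$ and $\alpha\neq\beta$, then $\partial^\alpha x^\beta=0$. Only the terms with $\alpha=\beta$ remain, and summing over $j$ yields \eqref{e:stein} with $c_{kl}=c_{\beta kl}$.
\end{proof}

The differential equation forces the tail of $\nu$ to have an exact scale of decay.

\begin{lem}\label{l:scale}
Let $\nu\in\mathcal M$ and $T(t)=\nu((t,\infty))$. Either $T(t)=0$ for all large $t$, or there exist a rational $a>0$ and a real $c>0$ such that, as $t\to\infty$, $T(t)$ is $O(e^{-ct^a})$ but is not $O(e^{-3ct^a})$.
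\end{lem}

\begin{proof}
Since $T'=-\nu$ in the sense of distributions, \eqref{e:stein} gives $\sum c_{kl}(-d/dt)^l(t^kT')=0$. This is a non-trivial linear equation with polynomial coefficients, of some order $\ell\geq1$. Beyond the last real zero of its leading coefficient, the right-continuous function $T$ is a smooth classical solution. Thus, for some $M\geq 0$ and all large $t$,
\begin{equation}\label{e:ode}
|T^{(\ell)}(t)|\leq t^M\sum_{j<\ell}|T^{(j)}(t)| .
\end{equation}
Assume that $T$ is not eventually zero, and put $Y=(T,T',\dots,T^{(\ell-1)})$. By (A), there is a non-zero constant vector $y$ such that $Y(t)=H(t)t^Le^{Q(t)}y$ for large $t$. Hence
\begin{equation}\label{e:logY}
\log\|Y(t)\|=\max_{j:\,y_j\neq0}\re Q_j(t)+O(\log t)=\varrho(t)+O(\log t),
\end{equation}
where $\varrho$ is a real polynomial in $t^{1/p}$.

On an interval $I$ of length $h$, with $\|\cdot\|_I$ the supremum norm, one has the elementary interpolation inequality
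\[
\sum_{j<\ell}h^j\|T^{(j)}\|_I\leq C_\ell\big(\|T\|_I+h^\ell\|T^{(\ell)}\|_I\big).
\]
Take $I=[t,t+h]$ with $h=\eta t^{-M}$. If $\eta>0$ is small enough, \eqref{e:ode} allows us to absorb the last term into the left-hand side. This yields
\begin{equation}\label{e:YT}
\|Y(t)\|\leq C\,t^{M\ell}\sup_{[t,t+1]}|T| .
\end{equation}
Now $T$ decays faster than any power, because $\nu$ has all absolute moments. By \eqref{e:YT}, so does $Y$. Then \eqref{e:logY} forces $\varrho(t)\sim-2ct^a$ for some $c>0$ and some rational $a>0$. The upper bound on $T$ follows from \eqref{e:logY}. If $T$ were $O(e^{-3ct^a})$, then \eqref{e:YT} would contradict \eqref{e:logY}.
\end{proof}

Lemmas \ref{l:stein} and \ref{l:scale} do not yet exclude oscillating tails, since Stieltjes' function also solves an equation with polynomial coefficients. This is the role of the third lemma.

\begin{lem}\label{l:complex}
Let $W$ be constructible on $(1,\infty)\times(0,R)$, with $W(\lambda,\cdot)$ bounded for each $\lambda$. Then, for some $r$, the function
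\[
\lambda\longmapsto\int_0^Re^{-\lambda u}\,W(\lambda,u)\,du,\qquad\lambda>r,
\]
extends holomorphically to $\Pi_r$, and for every $\eta>0$ the extension is $O(e^{\eta|\lambda|})$ on $\Pi_r$.
\end{lem}

\begin{proof}
Apply (D) to the subanalytic functions appearing in an expression of $W$, together with the coordinate function $u$. The graphs do not contribute to the integral, so it suffices to treat one cell $\mathcal C$. We shall increase $r$ finitely many times without comment. Let $\mathcal K$ be the closure of $\phi(\mathcal C)$. For each $U$ occurring in \eqref{e:prep}, both $U$ and $\log|U|$ extend to bounded, uniformly continuous, holomorphic functions on a complex neighbourhood $\mathcal O$ of the compact set $\mathcal K$. When $f$ in \eqref{e:prep} is positive, we have
\begin{equation}\label{e:logprep}
\log f=\log|h(\lambda)|+\rho\log v+\log|U|(\phi).
\end{equation}

We shall write the contribution of $\mathcal C$ as $\int_0^1e^{-\lambda u(\lambda,w)}H(\lambda,w)\,dw$, where $u$ and $H$ are continuous, are holomorphic in $\lambda\in\Pi_r$, and satisfy:
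\begin{enumerate}
\item[(a)] $|H(\lambda,w)|\leq C|\lambda|^M(1+|\log w|)^M$ for some $C,M$;
\item[(b)] $u(\lambda,w)\in[0,R]$ for real $\lambda$, and $\sup_w|u(\lambda,w)-u(|\lambda|,w)|\to0$ as $|\lambda|\to\infty$ in $\Pi_r$.
\end{enumerate}
This will prove the lemma. Indeed, $|e^{-\lambda u(|\lambda|,w)}|\leq1$ on $\Pi_r$, so (b) gives $|e^{-\lambda u(\lambda,w)}|\leq e^{o(|\lambda|)}$ uniformly in $w$. By (B), there are two cases.

\smallskip
\noindent{\it Case 1: $v_->0$.} Substitute $v=v_-(\lambda)^{1-w}v_+(\lambda)^w$, $0<w<1$. By (B), all powers of $v$, as well as $\log v$ and the Jacobian $v\log(v_+/v_-)$, extend holomorphically to $\Pi_r$ with polynomial growth, uniformly in $w$.

Consider a non-zero monomial $\mathfrak m=b(\lambda)v^\rho$ that is bounded on $\mathcal C$. It equals $\pm h_0^{1-w}h_1^w$, where $h_0=|b|v_-^\rho$ and $h_1=|b|v_+^\rho$ are positive, bounded and subanalytic. By (B), $h_i(\lambda)=c_i\lambda^{-\sigma_i}(1+o(1))$ in $\Pi_r$, with $c_i>0$ and $\sigma_i\geq0$. Setting $\sigma=(1-w)\sigma_0+w\sigma_1$, we get, uniformly in $w$,
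\begin{align}
|\mathfrak m(\lambda,w)-\mathfrak m(|\lambda|,w)|&\leq C|\lambda|^{-\sigma}\big|e^{-i\sigma\arg\lambda}-1\big|+o(1)\nonumber\\
&\leq C'\sigma|\lambda|^{-\sigma}+o(1)\leq\frac{C'}{\log|\lambda|}+o(1).\label{e:mono}
\end{align}
This applies to each component of $\phi$. Since $\phi(|\lambda|,w)\in\mathcal K$, it follows that $\phi(\lambda,w)\in\mathcal O$ for all $\lambda\in\Pi_r$ and all $w$. Formulae \eqref{e:prep} and \eqref{e:logprep} now extend $W$ holomorphically with polynomial growth, which gives (a).

To obtain (b), extend $u$ through its own representation $u=h(\lambda)v^\rho U(\phi)$. On $\mathcal C$, the function $u$ is bounded and $|U(\phi)|$ is bounded below, so $hv^\rho$ is a bounded monomial. Thus (b) follows from \eqref{e:mono} and the uniform continuity of $U$.

\smallskip
\noindent{\it Case 2: $v_-=0$.} Substitute $v=v_+(\lambda)w^p$, where $p$ is a common denominator of all the exponents. The functions $\theta$ and $\theta+\varepsilon v_+$ take values in $[0,R]$. By (B), they have real limits in $\Pi_r$, so $u=\theta+\varepsilon v_+w^p$ satisfies (b).

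As $\phi$ is bounded, each of its non-zero components is a non-negative integer power of $w$ times a bounded subanalytic function of $\lambda$. The latter has a real limit in $\Pi_r$. Hence there is a bounded complex neighbourhood $O$ of $[0,1]$ such that $\phi(\lambda,w)\in\mathcal O$ on $\Pi_r\times O$. By \eqref{e:prep} and \eqref{e:logprep}, there is an integer $N\geq 0$ such that
\[
W=w^{-N}\sum_{k=0}^N(\log w)^kH_k(\lambda,w),
\]
where the $H_k$ are holomorphic on $\Pi_r\times O$ and have polynomial growth in $\lambda$, uniformly in $w\in O$.

For real $\lambda$, the function $W$ stays bounded as $w\downarrow0$. Consequently, each $H_k(\lambda,\cdot)$ vanishes at $0$ to order at least $N$. Otherwise, the non-zero term $w^{j-N}(\log w)^k$ with the smallest $j$, and then the largest $k$, would dominate and be unbounded. By the identity theorem, the same vanishing holds for all $\lambda\in\Pi_r$. By the maximum principle in $w$, the functions $w^{-N}H_k$ have polynomial growth in $\lambda$, uniformly in $w\in[0,1]$. Multiplying by the Jacobian $pv_+w^{p-1}$ gives (a).
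\end{proof}

\medskip
\noindent{\bf Proof of Proposition \ref{p:main}}. We divide the argument into five steps.

\smallskip
\noindent{\it Step 1: Reduction to a half-line.} The images of $\nu(dt)$ and of $t\,\nu(dt)$ under $t\mapsto t^2$ belong to $\mathcal M$, are carried by $[0,\infty)$, and have vanishing moments. Suppose that both are zero. Since $\cos(yt)$ and $\sin(yt)/t$ are bounded functions of $t^2$, the Fourier transform of $\nu$ then vanishes, and $\nu=0$. So we may assume that $\nu$ is carried by $[0,\infty)$.

Let $T(t)=\nu((t,\infty))$. If $T$ is eventually zero, then $\nu$ has compact support, and $\nu=0$ by the Weierstrass theorem. Otherwise, let $a$ and $c$ be given by Lemma \ref{l:scale}. We shall reach a contradiction. Put
\[
g(\lambda)=\lambda^{1/a-1}\,T(\lambda^{1/a}),\qquad B(\zeta)=\int_0^\infty e^{\zeta\lambda}g(\lambda)\,d\lambda .
\]
The function $B$ is holomorphic for $\re\zeta<c$, and $B^{(j)}(0)=a\int_0^\infty t^{aj}\,T(t)\,dt$. By Fubini's theorem,
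\[
\int_0^\infty t^kT(t)\,dt=\frac1{k+1}\int t^{k+1}\,\nu(dt)=0,\qquad k=0,1,\dots
\]
Choose an integer $m\geq2$ such that $am$ is an integer. Then $B^{(mk)}(0)=0$ for all $k\geq0$. Equivalently, near $\zeta=0$,
\begin{equation}\label{e:roots}
\sum_{\omega^m=1}B(\omega\zeta)=0 .
\end{equation}

\smallskip
\noindent{\it Step 2: Truncation.} Insert $e^{-|x|^2/2}=\int_{|x|^2/2}^\infty e^{-s}\,ds$ into \eqref{e:nu}, and set $s=\lambda u$. This gives $g(\lambda)=\int_0^\infty e^{-\lambda u}W(\lambda,u)\,du$, where
\[
W(\lambda,u)=\frac{\lambda^{1/a}}{(2\pi)^{n/2}}\sum_{j=1}^J\int_{\R^n}A_j(x)\,\mathbf 1_{\{P_j(x)>\lambda^{1/a},\ |x|^2<2\lambda u\}}\,dx .
\]
The integrands are semialgebraic because $a$ is rational, so $W$ is constructible by (C). Moreover, $|W(\lambda,u)|\leq C\lambda^M(1+u)^M$ for $\lambda\geq1$ and some $C,M$. For $R>1$, put $g_R(\lambda)=\int_0^Re^{-\lambda u}W(\lambda,u)\,du$. Then
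\begin{equation}\label{e:trunc}
g(\lambda)-g_R(\lambda)=O(\lambda^Me^{-R\lambda})\qquad\mbox{as }\lambda\to+\infty .
\end{equation}
By Lemma \ref{l:complex}, there is $r=r(R)>1$ such that $g_R$ is holomorphic near $\{\re\lambda\geq r\}$ and is $O(e^{\eta|\lambda|})$ on this half-plane, for every $\eta>0$.

\smallskip
\noindent{\it Step 3: $B$ has no singularity off the positive axis.} For $\re\zeta<0$, set
\[
B_R(\zeta)=\int_r^\infty e^{\zeta\lambda}g_R(\lambda)\,d\lambda .
\]
If in addition $\pm\im\zeta>0$, the integrand decays exponentially in the quadrant $\{\re\lambda\geq r,\ \pm\im\lambda\geq0\}$. Cauchy's theorem then gives
\[
B_R(\zeta)=\int_r^{r\pm i\infty}e^{\zeta\lambda}g_R(\lambda)\,d\lambda .
\]
The right-hand side is holomorphic in the whole half-plane $\pm\im\zeta>0$. Hence $B_R$ extends to $\C\setminus[0,\infty)$, and taking $\eta=1$ shows that
\begin{equation}\label{e:BR}
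|B_R(\zeta)|\leq C_R\,\frac{e^{r\,\re\zeta}}{|\im\zeta|}\qquad\mbox{for }|\im\zeta|\geq2 .
\end{equation}
By \eqref{e:trunc}, the difference $B-B_R$ extends holomorphically to $\{\re\zeta<R\}$. Thus $B$ extends to $\{\re\zeta<R\}\setminus[0,\infty)$ for every $R$. These domains are connected and increase with $R$. Together with Step 1, this shows that $B$ is holomorphic on $\C\setminus[c,\infty)$.

\smallskip
\noindent{\it Step 4: $B$ is entire.} By analytic continuation, \eqref{e:roots} holds on the star-shaped domain obtained by removing from $\C$ the $m$ rays $\omega[c,\infty)$. On this domain,
\[
B(\zeta)=-\sum_{\omega^m=1,\ \omega\neq1}B(\omega\zeta).
\]
The right-hand side is holomorphic in a neighbourhood of $[c,\infty)$. Therefore $B$ is entire. It follows that $B_R=B-(B-B_R)$ is holomorphic on $\C\setminus[R,\infty)$.

\smallskip
\noindent{\it Step 5: Conclusion.} We use the contour argument behind P\'olya's theorem on functions of exponential type. The function $e^{-\lambda}g_R(\lambda)\mathbf 1_{\{\lambda>r\}}$ is integrable, and it is smooth on $(r,\infty)$. For real $\lambda\geq r+1$, Fourier inversion gives
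\[
g_R(\lambda)=\lim_{S\to\infty}\frac1{2\pi i}\int_{-1-iS}^{-1+iS}e^{-\zeta\lambda}B_R(\zeta)\,d\zeta .
\]
By \eqref{e:BR}, the integrand is bounded by $C_Re^{-(\lambda-r)\re\zeta}/|\im\zeta|$ when $|\im\zeta|\geq2$. In particular, its integrals along the half-lines $\{\im\zeta=\pm S,\ \re\zeta\geq-1\}$ tend to zero as $S\to\infty$. By Step 4 and Cauchy's theorem, we may therefore replace the contour by the boundary of the half-strip
\[
\{\re\zeta\geq R-1,\ |\im\zeta|\leq2\}.
\]
The vertical side contributes $O(e^{-(R-1)\lambda})$, and so do the two horizontal sides, by \eqref{e:BR}. In view of \eqref{e:trunc}, we obtain $g(\lambda)=O(e^{-(R-1)\lambda})$ for every $R>1$. Taking $R>3c+1$ shows that $T(t)=O(e^{-3ct^a})$, which contradicts Lemma \ref{l:scale}. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{t:main}}. For $P,Q\in\PP_{n,q}$, each difference $E[P^k]-E[Q^k]$ is a polynomial in the coefficients of $P$ and $Q$. By Hilbert's basis theorem, there is $K=K(n,q)\geq2$ such that the differences with $k\leq K$ generate the same ideal as all of them. So if the first $K$ moments of $P$ and $Q$ agree, all their moments agree. The difference of their laws belongs to $\mathcal M$, and it vanishes by Proposition \ref{p:main}.

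For $F,G$ as in (i), this applies to $P=\langle\tau,F\rangle$ and $Q=\langle\tau,G\rangle$, for every $\tau\in\R^d$. The Cram\'er--Wold theorem then proves (i).

To prove (ii), let $\mathcal Z$ be the set of pairs in $\PP_{n,q}^d\times\PP_{n,q}^d$ whose moments agree up to order $K$. It is a non-empty algebraic subset of a finite-dimensional Euclidean space. On a compact semialgebraic set, the \L ojasiewicz inequality \cite[Section 2.6]{BCR} bounds the distance to $\mathcal Z$ by a constant times a positive power of any non-negative continuous semialgebraic function whose zero set is $\mathcal Z$. We apply it to the sum appearing in (ii). Let $(F',G')\in\mathcal Z$ be a nearest point to $(F,G)$. By (i), $F'$ and $G'$ have the same law. Hence $d_W(F,G)\leq\|F-F'\|_2+\|G-G'\|_2$, and (ii) follows. \qed

\subsection{Proof of Theorem \ref{t:ind}}

Let $X^{(1)},\dots,X^{(d)}$ be independent copies of $X$, and put
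\[
\widetilde F=\big(F_1(X^{(1)}),\dots,F_d(X^{(d)})\big).
\]
Both $F$ and $\widetilde F$ can be viewed as elements of $\PP_{dn,q}^d$. The condition $\Delta(F)=0$ says that their moments agree up to order $K(dn,q)$. By Theorem \ref{t:main}(i), it holds if and only if they have the same law, that is, if and only if the $F_j$ are independent.

The function $\Delta$ is continuous and semialgebraic on $\PP^d_{n,q}$, so the \L ojasiewicz inequality yields \eqref{e:close}. The left-hand side of \eqref{e:test} vanishes for $F'$. Each of its two terms changes by at most $\sum_j\|F_j-F_j'\|_2$ when $F$ is replaced by $F'$. This proves \eqref{e:test}. \qed

\subsection{Proof of Theorem \ref{t:seq}}

If the moments of order at most $K\geq2$ converge, then $(F_k)$ is bounded in the finite-dimensional space $\PP^d_{n,q}$. All its limit points have the same moments up to order $K$, and hence the same law by Theorem \ref{t:main}. This proves the first assertion.

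The implication $(1)\Rightarrow(2)$ follows from \eqref{e:close}, and $(2)\Rightarrow(3)$ is immediate. Under (3), every limit point $F$ of $(F_k)$ has independent components, so $\Delta(F)=0$. Since $\Delta$ is continuous, (1) follows by compactness. \qed

\subsection{Proofs of Propositions \ref{p:inf} and \ref{p:dec}}

In the setting of Proposition \ref{p:inf}, Theorem \ref{t:nnp} shows that $Z_k$ converges in law to a vector $Z$ with independent components. We realize these components as polynomials in disjoint finite sets of Gaussian variables. Then $\Phi(Z)\in\PP_{n,q}^d$ for some $n,q$. By hypercontractivity, all moments of $\Phi(Z_k)$ converge to those of $\Phi(Z)$, so $\Delta(\Phi(Z_k))\to\Delta(\Phi(Z))$. By Theorem \ref{t:ind}, each of the two conditions in the statement is equivalent to the independence of the components of $\Phi(Z)$. \qed

\medskip

For Proposition \ref{p:dec}, let $F,G$ have rational coefficients, and treat $\tau=(\tau_1,\dots,\tau_d)$ as indeterminates. The polynomials
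\[
\mu_j=E[\langle\tau,F\rangle^j]-E[\langle\tau,G\rangle^j]\in\Q[\tau]
\]
are computable by Wick's formula. By Theorem \ref{t:main}, $F$ and $G$ have the same law if and only if all the $\mu_j$ are zero.

Carry out the linear algebra in the proof of Lemma \ref{l:stein} over the field $\Q(\tau)$, with $P_1=\langle\tau,F\rangle$, $P_2=\langle\tau,G\rangle$, $A_1=1$ and $A_2=-1$, and clear denominators. Taking $\varphi(t)=t^j$, we obtain computable $c_{kl}\in\Q[\tau]$, not all zero, such that
\[
\sum_{k,l}c_{kl}\;j(j-1)\cdots(j-l+1)\;\mu_{j+k-l}=0,\qquad j\geq0,
\]
where the terms with $l>j$ are absent. Let $h$ be the largest value of $k-l$ with $c_{kl}\neq0$. The coefficient of $\mu_{j+h}$ is a non-zero polynomial in $(j,\tau)$. We can thus compute $j_0\geq|h|$ such that this coefficient is a non-zero element of $\Q[\tau]$ for every integer $j>j_0$. Since $\Q[\tau]$ is an integral domain, induction shows that all the $\mu_j$ vanish if and only if $\mu_0,\dots,\mu_{j_0+h}$ do. This is a finite test. To decide independence, apply it to $F$ and $\widetilde F$. \qed

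\end{document}
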